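\documentclass[11pt,a4paper]{article}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Hy}{\mathcal{L}}
\newcommand{\IC}{I_{\mathcal{C}(M)}}
\newcommand{\VC}{V_{\mathcal{C}(M)}}
\newcommand{\Ilift}{I_M^{\mathrm{lift}}}
\newcommand{\Igr}{I_M^{\mathrm{graph}}}

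\title{Paving Matroids: A Short Proof of the Defining Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Liwski and Mohammadi proved that circuit and lifting polynomials cut out the
matroid variety of every paving matroid whose points have degree at most two.
We give a short, self-contained proof. We parametrize the matroid variety by one
polynomial map, and reach any solution of the equations along one explicit curve.
The proof also shows that only the standard basis vectors are needed as centers
of projection. We then recover the finite description by graph polynomials and
two decompositions of the circuit variety.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This note concerns the equations satisfied by the realizations of a paving
matroid. A matroid $M$ of rank $n$ is \emph{$n$-paving} if any $n-1$ of its points
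are independent. Its realizations in $\CC^n$ have as Zariski closure the
\emph{matroid variety} $V_M$, an object that goes back to \cite{GGMS} and can be
arbitrarily complicated \cite{Mnev}. The ideal $I_M$ of this variety contains the
ideal $\IC$ generated by the determinants of the circuits, but is often larger.

Liwski and Mohammadi \cite{LM} constructed two further subideals of $I_M$, the
ideal $\Ilift$ of \emph{lifting polynomials} and the ideal $\Igr$ of \emph{graph
polynomials}. Their main theorem states that $I_M=\sqrt{\IC+\Ilift}$ when all
points have \emph{degree} at most two, that is, when no point lies on three
dependent hyperplanes.

\medskip\noindent{\bf Our contributions.}
We give a simpler proof of this theorem, using none of the results of \cite{LM}.
It is easy to see that the equations hold on $V_M$. The difficulty is the
converse, because in a solution many dependent hyperplanes may coincide or drop
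in dimension.

\begin{question}\label{q}
Given a common zero of the circuit and lifting polynomials, can one write down a
curve that exhibits it as a point of $V_M$?
\end{question}

We construct such a curve from a finite set of lifting polynomials, namely those
that come from a union of dependent hyperplanes and have a standard basis vector
as center of projection. We write $I_M^0\subset\Ilift$ for the ideal they generate.

\begin{theorem}[Theorem~\ref{main}]\label{intro main}
If all points of an $n$-paving matroid $M$ have degree at most two, then
\[
I_M=\sqrt{\IC+\Ilift}=\sqrt{\IC+I_M^0}.
\]
\end{theorem}

The first equality is \cite[Theorem~1.3]{LM}, and the second sharpens it. The
idea is to move the linear forms that define the hyperplanes, and to let a formula
produce the points. There are three steps.
\begin{itemize}
\item The equations supply linear forms that tell coinciding hyperplanes apart
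(Proposition~\ref{split}).
\item Contracting multivectors by one linear form for each dependent hyperplane
always gives a point of $V_M$ (Proposition~\ref{param}).
\item Taking the forms of the first step as coefficients of successive powers of
$t$, and inserting them in the second step, gives the curve
(Proposition~\ref{curve}).
\end{itemize}

The version for graph polynomials, \cite[Theorem~1.5]{LM}, follows.

\begin{theorem}[Theorem~\ref{graph} and Corollary~\ref{graph cor}]\label{intro graph}
Every $n$-paving matroid $M$ satisfies $\Ilift\subset\Igr\subset I_M$, and $\Igr$
has an explicit finite generating set. If all points have degree at most two, then
$I_M=\sqrt{\IC+\Igr}$.
\end{theorem}

\medskip\noindent{\bf Related work.}
The only earlier proof that we know is in \cite[Section~4]{LM}; it extends the
rank-three results of \cite{CMM}. From \cite{LM} we take the liftability matrix,
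the count of the trivial vectors in its kernel, and the plan of separating
hyperplanes by repeated liftings. That proof perturbs the points many times, in
two phases. One phase \cite[\S4.2]{LM} separates the hyperplanes. It has to show
that liftability survives each perturbation, and it needs a second iteration for
the hyperplanes whose vectors span too small a space. In our proof all liftings
are computed at the original configuration, so nothing has to be preserved, and
the deficient hyperplanes are the trivial case of Proposition~\ref{split}. The
other phase \cite[\S4.1]{LM} removes unwanted dependencies one at a time, by
Hall's theorem, a chain of lemmas and a case analysis. We replace it by
evaluating each basis determinant at a single configuration.

Proposition~\ref{param} also reproves that these matroids are realizable
\cite{LM} and have irreducible matroid varieties \cite{LM2}. The components of
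their circuit varieties are determined in \cite{Liwski}. Encoding a lifting by one
linear function for each face is standard in scene analysis
\cite{Sugihara,Whiteley}; see \cite{DLLM} for the connection with matroid
liftability. Separating colliding objects at nested scales is the idea behind
the screens of Fulton and MacPherson \cite{FM}. In rank three, our problem is
close to the projective dual of one solved by Martin \cite{Martin}, who found
set-theoretic equations for the picture variety of a graph and related that
variety to \cite{FM}.

\medskip\noindent{\bf Outline.}
Section~\ref{sec prelim} fixes the notation. Section~\ref{sec lift} recalls the
lifting polynomials and extracts linear forms from their vanishing.
Section~\ref{sec main} completes the proof of Theorem~\ref{intro main}, and
Section~\ref{sec graph} proves Theorem~\ref{intro graph}. Section~\ref{sec ex}
contains an example and an application to circuit varieties.

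\section{Preliminaries}\label{sec prelim}

Throughout, $M$ is an $n$-paving matroid on a finite set $\Pt$ of \emph{points};
see \cite{Oxley} for matroid terminology. The standard basis of $\CC^n$ is
$e_1,\dots,e_n$.

\begin{notation}
A \emph{configuration} is a tuple $\gamma=(\gamma_p)_{p\in\Pt}$ of vectors in
$\CC^n$, and $\CC[X]$ is the ring of polynomial functions on configurations. For
$S\subset\Pt$, we write $\gamma_S$ for the span of $\{\gamma_p:p\in S\}$. For
points $p_i$ and a vector $q\in\CC^n$, the brackets $[p_1,\dots,p_n]$ and
$[p_1,\dots,p_{n-1},q]$ are the polynomials whose values at $\gamma$ are
$\det(\gamma_{p_1},\dots,\gamma_{p_n})$ and
$\det(\gamma_{p_1},\dots,\gamma_{p_{n-1}},q)$. We fix an order on $\Pt$, so that
every $n$-subset $c$ has a bracket $[c]$.
\end{notation}

\subsection{Paving matroids and their varieties}

\begin{definition}[Dependent hyperplanes]
A \emph{dependent hyperplane} of $M$ is a flat of rank $n-1$ with at least $n$
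points. Let $\Hy$ be the set of these flats, and let $\Hy_p$ consist of those
containing $p$. The \emph{degree} of $p$ is $|\Hy_p|$.
\end{definition}

Any $n-1$ points of $l\in\Hy$ are independent and have closure $l$. This gives
the two facts about paving matroids that we need.
\begin{itemize}
\item[(P1)] An $n$-subset of $\Pt$ is a circuit if it lies in some $l\in\Hy$, and
is a basis otherwise.
\item[(P2)] If $l,m\in\Hy$ are distinct, then $|l\cap m|\le n-2$ and $l\cup m$ has
rank $n$.
\end{itemize}

\begin{definition}[Matroid and circuit varieties]
The \emph{realization space} $\Gamma_M$ consists of the configurations whose
linearly dependent subsets are exactly the dependent sets of $M$. We write $V_M$
for its Zariski closure and $I_M\subset\CC[X]$ for its vanishing ideal. The
\emph{circuit ideal} $\IC$ is generated by the brackets $[c]$ of the circuits of
size $n$. Its zero set is the \emph{circuit variety} $\VC$.
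\end{definition}

By (P1), we have $\gamma\in\VC$ if and only if $\dim\gamma_l\le n-1$ for all
$l\in\Hy$. Such a $\gamma$ lies in $\Gamma_M$ if and only if $[B](\gamma)\ne0$ for
every basis $B$ of $M$.

\subsection{Contraction in the exterior algebra}

We write $\wedge$ for the exterior product. \emph{Contraction} by a linear form
$h$ on $\CC^n$ is the linear operator on $\bigwedge\CC^n$ given by
\[
\iota_h(v_1\wedge\dots\wedge v_k)=\sum_{i=1}^k(-1)^{i-1}h(v_i)\,
v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_k .
\]
It depends linearly on $h$ and satisfies $\iota_h\iota_h=0$, so that
$\iota_g\iota_h=-\iota_h\iota_g$. We use the following standard lemma for
$k\le2$.

\begin{lemma}\label{contr}
Let $h_1,\dots,h_k$ be linear forms on $\CC^n$. They all vanish on every vector
$\iota_{h_k}\cdots\iota_{h_1}\omega$ with $\omega\in\bigwedge^{k+1}\CC^n$. If they
are linearly independent, then every vector $w$ on which they all vanish is of
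this form.
\end{lemma}

\begin{proof}
The value of $h_i$ on this vector is
$\iota_{h_i}\iota_{h_k}\cdots\iota_{h_1}\omega=0$. For the second claim, choose
vectors $a_j$ with $h_i(a_j)=\delta_{ij}$ and take
$\omega=a_1\wedge\dots\wedge a_k\wedge w$.
\end{proof}

\section{Lifting polynomials and splittings}\label{sec lift}

In this section the degrees of the points are arbitrary. We first recall the
lifting polynomials of \cite{LM}, and then show what their vanishing provides.

\begin{definition}[Lifting polynomials]\label{def lift}
For $q\in\CC^n$ and a circuit $c=\{c_1<\dots<c_n\}$, let $r_{c,q}$ be the row
vector indexed by $\Pt$ with entry
\[
(-1)^{i-1}[c_1,\dots,\widehat{c_i},\dots,c_n,q]
\]
in position $c_i$, and zeros elsewhere. For a subset $N\subset\Pt$ of rank $n$,
the \emph{liftability matrix} $\mathcal M_q(N)$ has column set $N$, and has the row
$r_{c,q}$ for each circuit $c\subset N$ of size $n$. Its minors of size $|N|-n+1$
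are the \emph{lifting polynomials}, and they generate $\Ilift$ as $N$ and $q$
vary. The ideal $I_M^0$ is generated by those for which
$q\in\{e_1,\dots,e_n\}$ and $N$ is a union of at least two dependent hyperplanes.
Such a union has rank $n$ by (P2).
\end{definition}

A superscript $\gamma$ denotes evaluation at $\gamma$. Thus the lifting
polynomials of $N$ and $q$ vanish at $\gamma$ if and only if
$\dim\ker\mathcal M_q^\gamma(N)\ge n$.

Given scalars $z=(z_p)$, write $\gamma+zq$ for the \emph{lifting}
$(\gamma_p+z_pq)_p$. Since the determinant is multilinear and alternating,
\begin{equation}\label{expand}
[c](\gamma+zq)=[c](\gamma)+(-1)^{n-1}\,r_{c,q}^\gamma\cdot z .
\end{equation}
If $z_p=f(\gamma_p)$ for a linear form $f$, then $\gamma+zq$ is the image of
$\gamma$ under the linear map $x\mapsto x+f(x)q$, so it keeps all the dependencies
of $\gamma$. Hence
\begin{equation}\label{trivial}
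r_{c,q}^\gamma\cdot\bigl(f(\gamma_p)\bigr)_p=0
\qquad\text{for all }\gamma\in\VC\text{ and }f\in(\CC^n)^* .
\end{equation}

\begin{lemma}\label{easy}
We have $\IC+\Ilift\subset I_M$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_M$, so that $\gamma\in\VC$. If $N$ has rank $n$, then
$\gamma_N=\CC^n$. By \eqref{trivial}, the map $f\mapsto(f(\gamma_p))_{p\in N}$
therefore embeds $(\CC^n)^*$ in $\ker\mathcal M_q^\gamma(N)$.
\end{proof}

\begin{definition}[Splitting]
Let $\gamma\in\VC$. A \emph{cluster} of $\gamma$ is a pair $(H,L)$, where $H$ is a
hyperplane of $\CC^n$, the set $L\subset\Hy$ has at least two elements, and
$\gamma_l\subset H$ for all $l\in L$. A \emph{splitting} of this cluster is a
family $(f_l)_{l\in L}$ of linear forms on $H$, not all equal, such that
\[
f_l(\gamma_p)=f_m(\gamma_p)\qquad\text{for all }l,m\in L\text{ and }p\in l\cap m .
\]
We call $\gamma$ \emph{splittable} if each of its clusters has a splitting.
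\end{definition}

\begin{proposition}\label{split}
Every $\gamma\in V(\IC+I_M^0)$ is splittable.
\end{proposition}

\begin{proof}
Let $(H,L)$ be a cluster of $\gamma$.

\medskip
{\bf Case 1.} Suppose that $\gamma_m\ne H$ for some $m\in L$. Let $f_m$ be a
nonzero form on $H$ vanishing on $\gamma_m$, and let $f_l=0$ for $l\ne m$. This is
a splitting, since $f_l(\gamma_p)=0$ whenever $p\in l\in L$.

\medskip
{\bf Case 2.} Suppose that $\gamma_l=H$ for all $l\in L$. Let
$N=\bigcup_{l\in L}l$, and let $q$ be a standard basis vector outside $H$. The
kernel of $\mathcal M_q^\gamma(N)$ has dimension at least $n$, while
$\dim H^*=n-1$. So the kernel contains a vector $z$ that is not of the form
$(f(\gamma_p))_{p\in N}$ with $f\in H^*$.

Fix $l\in L$. By (P1) and \eqref{expand}, any $n$ of the vectors $\gamma_p+z_pq$
with $p\in l$ are dependent. Their span thus has dimension at most $n-1$, and it
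projects along $q$ onto $\gamma_l=H$. It is therefore the graph
$\{x+f_l(x)q:x\in H\}$ of some $f_l\in H^*$, which means that
$f_l(\gamma_p)=z_p$ for all $p\in l$. The forms $f_l$ agree at common points, and
they are not all equal by the choice of $z$.
\end{proof}

\section{Paving matroids with points of degree at most two}\label{sec main}

In this section every point of $M$ has degree at most two. We parametrize $V_M$,
and then use the parametrization to answer Question~\ref{q}.

\subsection{A polynomial parametrization}

\begin{definition}
Let $\Aff$ be the vector space of pairs $(h,\omega)$, where $h=(h_l)_{l\in\Hy}$ is
a tuple of linear forms on $\CC^n$, and $\omega=(\omega_p)_{p\in\Pt}$ with
$\omega_p\in\bigwedge^{|\Hy_p|+1}\CC^n$. Fix an order on $\Hy$, and define a
polynomial map $\Phi$ from $\Aff$ to the space of configurations by
\[
\Phi(h,\omega)_p=
\begin{cases}
\omega_p&\text{if }\Hy_p=\emptyset,\\
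\iota_{h_l}\omega_p&\text{if }\Hy_p=\{l\},\\
\iota_{h_m}\iota_{h_l}\omega_p&\text{if }\Hy_p=\{l<m\}.
\end{cases}
\]
\end{definition}

\begin{proposition}\label{param}
We have $\Gamma_M\subset\Phi(\Aff)\subset V_M$. In particular, $M$ is realizable
and $V_M$ is irreducible.
\end{proposition}

\begin{proof}
The equations of two distinct hyperplanes are linearly independent. Since the
degrees are at most two, Lemma~\ref{contr} gives the following criterion.
\begin{itemize}
\item[$(*)$] If there are pairwise distinct hyperplanes $H_l\supset\gamma_l$, for
$l\in\Hy$, then $\gamma\in\Phi(\Aff)$.
\end{itemize}
By (P2), this applies to every realization, which proves the first inclusion.

Every $\gamma=\Phi(h,\omega)$ lies in $\VC$. Indeed, $\gamma_l\subset\ker h_l$ by
Lemma~\ref{contr}, and $\gamma_l=0$ if $h_l=0$. Hence $\Phi$ takes values in
$\Gamma_M$ outside the zero set of the polynomial
\[
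D=\prod_{B\text{ basis of }M}[B]\circ\Phi .
\]

We claim that no factor of $D$ is the zero polynomial. Given a basis $B$, let
$\gamma$ send the points of $B$ to $e_1,\dots,e_n$ and all other points to $0$.
Then $\dim\gamma_l=|l\cap B|\le n-1$ by (P1). Those $\gamma_l$ that have dimension
$n-1$ are pairwise distinct by (P2). Each of the others lies in infinitely many
hyperplanes. So $(*)$ applies and $\gamma\in\Phi(\Aff)$, while
$[B](\gamma)=\pm1$. This proves the claim.

For $F\in I_M$, the product $D\cdot(F\circ\Phi)$ vanishes on all of $\Aff$. Since
$D\ne0$, we get $F\circ\Phi=0$, which proves the second inclusion.
\end{proof}

\subsection{A curve through a splittable configuration}

\begin{proposition}\label{curve}
Every splittable $\gamma\in\VC$ belongs to $V_M$.
\end{proposition}

\begin{proof}
{\bf Step 1: the hyperplanes.}
For each $l\in\Hy$, choose a nonzero form $h_{l,0}$ vanishing on $\gamma_l$. Choose
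a vector $v$ on which none of these forms vanishes, and rescale them so that
$h_{l,0}(v)=1$.

We define forms $h_{l,k}$ for $k=1,2,\dots$ in turn. At stage $k$, partition $\Hy$
into blocks, placing $l$ and $m$ together when $h_{l,j}=h_{m,j}$ for all $j<k$.
For a block $\{l\}$, set $h_{l,k}=0$. A larger block $L$ forms a cluster with the
common kernel $H$ of its forms $h_{l,0}$. Take a splitting $(f_l)_{l\in L}$ of this
cluster, and let $h_{l,k}$ be the extension of $f_l$ to $\CC^n=H\oplus\CC v$ that
vanishes on $v$. Each stage divides every block that is not a singleton, so after
finitely many stages only singletons remain. Hence
\[
h_l(t)=h_{l,0}+t\,h_{l,1}+t^2h_{l,2}+\cdots\qquad(l\in\Hy)
\]
are pairwise distinct polynomials in $t$.

\medskip
{\bf Step 2: the points.}
Suppose that $\Hy_p=\{l<m\}$, and write
\[
h_m(t)=h_l(t)+t^ku(t),\qquad\text{where }u(0)=h_{m,k}-h_{l,k}\ne0 .
\]
The form $u(0)$ vanishes on $\gamma_p$ and on $v$. For $k=0$ this follows from the
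choice of $h_{l,0}$ and $h_{m,0}$. For $k\ge1$ it holds because $l$ and $m$ lie in
one block at stage $k$, so that $h_{l,k}$ and $h_{m,k}$ come from the same
splitting. As $h_{l,0}(v)=1$, the forms $h_l(0)$ and $u(0)$ are linearly
independent. By Lemma~\ref{contr}, there is $\omega_p$ with
$\gamma_p=\iota_{u(0)}\iota_{h_l(0)}\omega_p$. For $t\ne0$, set
$\omega_p(t)=t^{-k}\omega_p$. Since $\iota_{h_l(t)}\iota_{h_l(t)}=0$, we have
\[
\iota_{h_m(t)}\,\iota_{h_l(t)}\,\omega_p(t)=\iota_{u(t)}\,\iota_{h_l(t)}\,\omega_p .
\]
The right-hand side is a polynomial in $t$, with value $\gamma_p$ at $t=0$.

If $\Hy_p=\{l\}$, Lemma~\ref{contr} gives $\omega_p$ with
$\gamma_p=\iota_{h_l(0)}\omega_p$, and we set $\omega_p(t)=\omega_p$. If
$\Hy_p=\emptyset$, we set $\omega_p(t)=\gamma_p$.

Thus $\Phi(h(t),\omega(t))$, defined for $t\ne0$, extends to a polynomial curve
$\gamma(t)$ with $\gamma(0)=\gamma$. By Proposition~\ref{param}, we have
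$\gamma(t)\in V_M$ for all $t\ne0$. Since $V_M$ is closed, $\gamma\in V_M$.
\end{proof}

\subsection{Defining equations}

\begin{theorem}\label{main}
If all points of an $n$-paving matroid $M$ have degree at most two, then
\[
I_M=\sqrt{\IC+\Ilift}=\sqrt{\IC+I_M^0}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{easy}, the inclusion $I_M^0\subset\Ilift$, and
Propositions~\ref{split} and~\ref{curve} give, in this order,
\[
V_M\subset V(\IC+\Ilift)\subset V(\IC+I_M^0)
\subset\{\gamma\in\VC:\gamma\text{ is splittable}\}\subset V_M .
\]
These sets are therefore equal, and the Nullstellensatz finishes the proof.
\end{proof}

\begin{remark}
Apart from the Nullstellensatz, we used only that $\CC$ is an infinite field. So
$M$ is realizable over every infinite field, and the same equations cut out the
Zariski closure of its realization space there.
\end{remark}

\section{From lifting polynomials to graph polynomials}\label{sec graph}

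We now deduce Theorem~\ref{intro graph}. The arguments here are those of
\cite[Sections~5 and~6]{LM}, shortened by treating a graph polynomial as a
determinant throughout.

\begin{definition}[Graph polynomials]
Let $J\subset\Pt$, and let $P=\{p_1,\dots,p_k\}$ be a nonempty set of points
disjoint from the closure $\overline J$. For $i=1,\dots,k$, choose a circuit
$c_i\subset J\cup P$ of size $n$ containing $p_i$, and a vector $q_i\in\CC^n$. Let
$a_{ij}$ be the entry of $r_{c_i,q_i}$ in position $p_j$. The \emph{graph
polynomial} of these data is $\det(a_{ij})$, and $\Igr$ is the ideal generated by
all graph polynomials.
\end{definition}

\begin{remark}
In \cite{LM}, one forms the directed graph on $P$ with an edge $p_i\to p_j$
whenever $p_j\in c_i$ and $j\ne i$. This edge has weight
$\alpha_{ij}=-a_{ij}/a_{ii}$, the coefficient of $p_j$ when the relation on $c_i$
is solved for $p_i$. One then expands $\det(\mathrm{Id}-(\alpha_{ij}))$ over
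collections of disjoint cycles and multiplies by the denominators
$a_{11}\cdots a_{kk}$. The result is $\det(a_{ij})$. Reordering the points of a
circuit affects only its sign.
\end{remark}

\begin{theorem}\label{graph}
Every $n$-paving matroid $M$ satisfies $\Ilift\subset\Igr\subset I_M$. Moreover,
$\Igr$ is generated by the finitely many graph polynomials with
$q_1,\dots,q_k\in\{e_1,\dots,e_n\}$.
\end{theorem}

\begin{proof}
A lifting polynomial is a minor of some $\mathcal M_q(N)$ that omits a set $S$ of
$n-1$ columns. Put $J=N\cap\overline S$ and $P=N\setminus\overline S$. Then $P$ is
disjoint from $\overline J$, and it is nonempty because $N$ has rank $n$. By
Laplace expansion along the columns in $P$, our minor lies in the ideal generated
by the minors of $\mathcal M_q(N)$ with column set $P$. If one of these is nonzero,
then its Leibniz expansion has a nonzero term, so its rows can be ordered with
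$p_i\in c_i$ for all $i$. Up to sign, it is then a graph polynomial with all $q_i$
equal to $q$. Hence $\Ilift\subset\Igr$.

Next, consider any graph polynomial and any $\gamma\in\Gamma_M$. Since
$p_1\notin\overline J$, some linear form $f$ vanishes on $\gamma_J$ but not on
$\gamma_{p_1}$. By \eqref{trivial}, the nonzero vector $(f(\gamma_{p_j}))_j$ lies
in the kernel of $(a_{ij}^\gamma)$. Hence $\Igr\subset I_M$.

The last statement holds because $\det(a_{ij})$ is linear in each $q_i$.
\end{proof}

Combining Theorems~\ref{main} and~\ref{graph} gives the following.

\begin{corollary}\label{graph cor}
If all points of an $n$-paving matroid $M$ have degree at most two, then
$I_M=\sqrt{\IC+\Igr}$.
\end{corollary}

\section{Examples and applications}\label{sec ex}

We first illustrate Proposition~\ref{curve} in a case where one splitting cannot
separate all the hyperplanes.

\begin{example}[Quadrilateral set]
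Let $M$ be the rank-three matroid with four lines $1,2,3,4$ and six points $ij$,
where $ij$ lies on the lines $i$ and $j$. Consider the following configuration in
the plane $H=\{x_3=0\}$:
\[
\gamma_{12}=(0,1,0),\quad\gamma_{13}=(1,0,0),\quad\gamma_{23}=(1,-1,0),\quad
\gamma_{14}=\gamma_{24}=\gamma_{34}=(1,1,0).
\]
In any splitting of the four lines, a difference $f_i-f_j$ with $i<j\le3$ vanishes
on both $(1,1,0)$ and $\gamma_{ij}$. Hence $f_1=f_2=f_3$, and two stages are
needed. With $v=e_3$, we use $(0,0,0,x_1-x_2)$ at the first stage, and
$(0,x_1,-x_2)$ on the block $\{1,2,3\}$ at the second. This gives
\[
h_1(t)=x_3,\quad h_2(t)=x_3+t^2x_1,\quad h_3(t)=x_3-t^2x_2,\quad
h_4(t)=x_3+t(x_1-x_2).
\]
We may keep the three points of line $1$ fixed and take
\[
\gamma_{23}(t)=(1,-1,-t^2),\quad\gamma_{24}(t)=(1,1-t,-t^2),\quad
\gamma_{34}(t)=(1-t,1,t^2).
\]
Then $\gamma(0)=\gamma$. For $t\notin\{0,2\}$, no three of the four lines are
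concurrent, so $\gamma(t)$ realizes $M$.
\end{example}

Finally, we recover \cite[Theorem~1.4]{LM}. For $L\subset\Hy$ with $|L|\ge2$, let
$M^L$ be the $n$-paving matroid on $\bigcup_{l\in L}l$ whose dependent hyperplanes
are the members of $L$. As in \cite{LM}, it is \emph{liftable} if, for every
configuration $\gamma$ on its ground set that spans a hyperplane $H$ and every
$q\notin H$, some lifting $\gamma+zq$ lies in $V_{\mathcal C(M^L)}$ and spans
$\CC^n$. Let $V_0$ be the variety of configurations on $\Pt$ that do not span
$\CC^n$.

\begin{corollary}
Suppose that all points of the $n$-paving matroid $M$ have degree at most two.
\begin{itemize}
\item[\rm(i)] If every $M^L$ is liftable, then $\VC=V_M$.
\item[\rm(ii)] If $M^L$ is liftable whenever $\bigcup_{l\in L}l\ne\Pt$, then
$\VC=V_M\cup V_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly $V_M\cup V_0\subset\VC$. Let $\gamma\in\VC\setminus V_M$. By
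Proposition~\ref{curve}, some cluster $(H,L)$ has no splitting. By Case~1 in the
proof of Proposition~\ref{split}, we have $\gamma_l=H$ for all $l\in L$. Suppose
that $M^L$ is liftable, and take a lifting $\gamma+zq\in V_{\mathcal C(M^L)}$ that
spans $\CC^n$. As in Case~2, there are forms $f_l\in H^*$ with
$f_l(\gamma_p)=z_p$ for $p\in l\in L$. They are not all equal, since otherwise the
lifting would lie in the graph of one form. So they form a splitting, a
contradiction.

Thus $M^L$ is not liftable, which is impossible in (i). In (ii) it forces
$\bigcup_{l\in L}l=\Pt$, so that $\gamma\in V_0$.
\end{proof}

\end{document}
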